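\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1\ }}{\hfill$\Box$\smallskip}
\newcommand{\id}[1]{\left<#1\right>}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\title{Minimum Norms of Paley Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

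\section{Introduction}

We find the minimum norms of almost all the even unimodular lattices which
Chapman \cite{Ch} obtains from Paley conference matrices, and we decide when two
ideals give isometric lattices. For a prime $l\equiv7$ (mod~8), the main theorem
of \cite{Ch} attaches a lattice of rank $l+1$ to each of the $h$ ideal classes of
$\Q(\sqrt{-l})$. It says nothing about their minima, and allows that some may
be isometric. We show that the $h$ lattices are pairwise non-isometric. We give a
formula for the minimum in terms of two binary quadratic forms. The formula is
correct within a factor of~2 for every class, and is exact for all but at most $C$
classes, where $C$ does not depend on~$l$. It is also exact throughout an explicit
range which reaches minima of order~$\sqrt l$. We expect that there are no
exceptional classes, but we have not proved this.

Lattices of this kind were studied by Schulze-Pillot \cite{SP} and by Chapman and
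Sol\'e \cite{ChS}. They include the Leech lattice and $P_{48q}$. Stehl\'e and
Watkins \cite{SW} showed by computer that one of rank 80 has minimum~8. An upper
bound of order $\sqrt l$ for the minimum is well known, but we know of no earlier
lower bound of that order, nor of a general formula.

Our main tool is a structure theorem for polynomials over $\F_l$ of degree at most
$(l-1)/2$ with small values. The nearest earlier result known to us is that of
Kiss, Mark\'o, Nagy and Somlai \cite{KMNS}, on such polynomials whose least
nonnegative values sum to~$l$. We use auxiliary polynomials in the manner of
Stepanov, and one step adapts the hidden-derivative interpolation of Brakensiek,
Chen, Putterman, Zhang and Zheng \cite{BCPZZ} (see also \cite{Jer}).

The \emph{norm} of a vector $\bv$ is $|\bv|^2$, and $\min\Lambda$ is the least norm
of a nonzero vector of the lattice~$\Lambda$. The \emph{weight} of a vector is the
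number of its nonzero entries. A star denotes complex conjugation, and
$\ci\sim\cj$ means that two ideals lie in the same class.

\section{Paley lattices}

Let $l\equiv7$ (mod~8) be prime, and put $n=l+1$ and $d=(l-1)/2$. Index the unit
vectors $\be_j$ of $\R^n$ by $\F_l\cup\{\infty\}$. The Paley matrix $W$ has
$W_{\infty\infty}=0$, $W_{\infty j}=-W_{j\infty}=1$ and $W_{ij}=\leg{j-i}{l}$ for
$i,j\in\F_l$. It satisfies $W^\top=-W$ and $W^2=-lI$. The rule
$\sqrt{-l}\,\bv=\bv W$ makes $\R^n$ a complex vector space, in which
$(\alpha\bv)\cdot(\beta\bw)=(\alpha\beta^*\bv)\cdot\bw$.

Let $\co$ be the ring of integers of $K=\Q(\sqrt{-l})$. Then $2\co=\cp\cq$ where
$\cp=\id{2,\frac12(1+\sqrt{-l})}$ and $\cq=\cp^*$. Let $L_0$ consist of the integer
vectors with even sum, and put
$$L_\pm=L_0+\Z\,\tfrac12(\pm1+\sqrt{-l})\be_\infty .$$
These are $\co$-modules isometric to~$D_n^+$. Throughout, $(L,\cR)$ denotes either
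$(L_+,\cp)$ or $(L_-,\cq)$. By \cite[Theorem~3.1]{Ch}, for each nonzero ideal $\ci$
the lattice
$$L[\ci]=N(\ci)^{-1/2}\,\ci L$$
is even and unimodular, and up to isometry depends only on the class of~$\ci$. Define
$$\mu(\ci)=\min_{0\ne\alpha\in\ci}\frac{|\alpha|^2}{N(\ci)},\qquad
m(\ci)=\min\{\mu(\ci),\mu(\ci\cR)\}.$$

\begin{thm}\label{main}
Let $\ci$ and $\cj$ be nonzero ideals of $\co$, and let $m=m(\ci)$.
\begin{description}
\item{(a)} We have $m<\min L[\ci]\le2m$.
\item{(b)} If $18m^2<l$ then $\min L[\ci]=2m$.
\item{(c)} There is an absolute constant $C$ such that, for each $l$, the equality
$\min L[\ci]=2m(\ci)$ fails for at most $C$ ideal classes.
\item{(d)} The lattices $L[\ci]$ and $L[\cj]$ are isometric if and only if
$\ci\sim\cj$.
\end{description}
\end{thm}

Recall that $h=l^{1/2+o(1)}$ by Siegel's theorem, so the exceptions allowed in (c)
are a vanishing proportion of the classes.

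Let $\alpha$ be a shortest nonzero element of $\ci$ and let $a=\mu(\ci)$. By the
reduction theory of binary forms,
\begin{equation}\label{red}
\alpha^{-1}\ci=\Z+\Z\omega,\qquad\omega=\frac{b+\sqrt{-l}}{2a},\qquad
|b|\le a\le\sqrt{l/3},
\end{equation}
where $b$ is an integer prime to~$2a$. Fix one such expression for each class, and
call $\tau=b/2a\in\F_l$ the \emph{slope} of the class. It is nonzero. Distinct
classes have distinct slopes, since $ab'\equiv a'b$ (mod~$l$) forces $ab'=a'b$. In
particular $h<l$.

For $\bv\in\R^n$ define $\bz(\bv)\in\C^n$ to have entries
$$z_j=(\bv W)_j+v_j\sqrt{-l}.$$
As $W^2=-lI$, the map $\bz$ is $\C$-linear, and $\sum|z_j|^2=2l|\bv|^2$.
In $\F_l[t]$ put $\xi_\infty=1$ and $\xi_i=(t-i)^d$ for $i\in\F_l$. For
$\bv\in\F_l^n$, or for a rational vector with denominators prime to~$l$, let
$$F_\bv=\sum_iv_i\xi_i.$$
Modulo $l$ we have $F_\bv(j)=(\bv W)_j$ for $j\in\F_l$, while the coefficient of
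$t^d$ in $F_\bv$ is $-(\bv W)_\infty$.

The second part of the next lemma is the classical fact that quadratic residue
codes in characteristic zero are MDS \cite{AM}.

\begin{lem}\label{eigen}
\begin{description}
\item{(a)} If $\bv\in\ci L$ then the entries of $\bz(\bv)$ lie in $\ci\cR$ and are
congruent to each other modulo~$2\ci$.
\item{(b)} If $\bv\in\Q^n$ is nonzero then $\bz(\bv)$ has weight at least $(l+3)/2$.
\end{description}
\end{lem}
\begin{pf}
In (a) we may take $\ci=\co$, by linearity. If $\bv\in L_0$ then
$(\bv W)_j\equiv v_j$ (mod~2), so $z_j\in2\co$. The other generator of $L$ is
$\gamma\be_\infty$ with $\gamma\in\cR$, and
$\bz(\gamma\be_\infty)=\gamma(\sqrt{-l},1,\ldots,1)$, where $\sqrt{-l}\equiv1$
(mod~$2\co$).

In (b) multiply $\bv$ by a power of $\sqrt{-l}$ so that the $z_j$ are integral at
the prime $\id{\sqrt{-l}}$ and not all divisible by it. Then the $v_j$ have
denominators prime to $l$, and $\bz(\bv)\equiv\bv W$. So $F_\bv\ne0$. It has at
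most $d$ roots, and at most $d-1$ if $z_\infty=0$. Thus at most $d$ of the $z_j$
vanish.
\end{pf}

Say that $\bv\in\ci L$ is of the \emph{first kind} if all the $z_j$ lie in $2\ci$,
and of the \emph{second kind} if none does.

\medskip
\begin{pf}[Proof of Theorem~\ref{main}(a)]
The vectors $\alpha(\be_0+\be_1)$ with $\alpha\in\ci$, and $\beta\be_\infty$ with
$\beta\in\ci\cR$, lie in~$\ci L$. They give vectors of $L[\ci]$ of norms
$2\mu(\ci)$ and $2\mu(\ci\cR)$.

Now let $\bv\in\ci L$ be nonzero and put $\nu=|\bv|^2/N(\ci)$, so that
$\sum|z_j|^2=2l\nu N(\ci)$. For the first kind at least $(l+3)/2$ terms of this sum
are at least $4\mu(\ci)N(\ci)$. For the second kind all $l+1$ terms are at least
$2\mu(\ci\cR)N(\ci)$. Hence
\begin{equation}\label{kinds}
\nu>\mu(\ci)\quad\textrm{(first kind)},\qquad
\nu>\mu(\ci\cR)\quad\textrm{(second kind)}.
\end{equation}
In both cases $\nu>m$.
\end{pf}

\section{Isometries}

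We use the familiar splitting of a lattice by an automorphism of prime order, as
in~\cite{Nebe}. Let $\zeta$ be a primitive $l$-th root of unity. The following
lemma is standard.

\begin{lem}\label{capit}
If $\ca$ is a fractional ideal of $K$ and $\ca\Z[\zeta]$ is principal, then $\ca$ is
principal.
\end{lem}
\begin{pf}
Let $\beta$ generate $\ca\Z[\zeta]$ and put $\eta=\beta/\beta^*$. The quotient of
two conjugates of $\eta$ over $K$ is a unit all of whose conjugates have modulus~1,
and so is a $2l$-th root of unity. Hence $\eta^{2l}\in K$. It generates
$(\ca/\ca^*)^{2l}$, so $\ca^{4l}$ is principal. But $h$ is odd, by genus theory, and
$h<l$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(d)]
Suppose that $L[\ci]$ and $L[\cj]$ are isometric. Let $\sigma$ fix $\be_\infty$ and
send $\be_j$ to~$\be_{j+1}$. It commutes with $W$ and acts on both lattices. By
Minkowski's bound, the order of a finite subgroup of $\mathrm{GL}_{l+1}(\Q)$ is not
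divisible by~$l^2$. By Sylow's theorem we may therefore choose the isometry $\phi$
with $\phi\sigma=\sigma^k\phi$, where $l\nmid k$. Then $\phi$ preserves the fixed
space $V_0=\C\be_\infty$ of $\sigma$ and its orthogonal complement~$V_1$.

By Lemma~\ref{eigen}(a), $\ci L\cap V_0=\ci\cR\be_\infty$. So $\ci\cR$ and $\cj\cR$
are similar plane lattices, which means that $\cj\cR\sim(\ci\cR)^{\pm1}$.

The lattice $L\cap V_1$ is free over $\Z[\zeta]$ on $\be_0-\be_1$, where $\zeta$
acts as~$\sigma$. On it $W$ acts as the Gauss sum $\sum\leg jl\zeta^j$, which we
identify with~$\sqrt{-l}$. It is a direct summand of the $\co$-module~$L$, since the
quotient is torsion-free. Hence $\ci L\cap V_1\cong\ci\Z[\zeta]$. As $\phi$ is
semilinear for $\zeta\mapsto\zeta^k$, the ideal $\cj\Z[\zeta]$ is in the class of
$\ci\Z[\zeta]$ or of $\ci^*\Z[\zeta]$. By Lemma~\ref{capit}, $\cj\sim\ci^{\pm1}$.

If $\cj\not\sim\ci$ then both signs are negative, so $\cR^2$ is principal. As $h$ is
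odd, $\cR$ is principal, and $x^2+ly^2=8$ is soluble in integers. Then $l=7$ and
$h=1$, a contradiction. The converse is part of \cite[Theorem~3.1]{Ch}.
\end{pf}

\section{Staircase polynomials}

Let $\Gamma=\Q[p_1,p_3,p_5,\ldots]$, where the indeterminate $p_k$ has
\emph{degree}~$k$. Let $\theta$ be the derivation with $\theta p_k=k(p_{k+2}-p_k)$.
For an odd polynomial $f(X)$ let $[f]$ be the result of replacing each $X^k$
by~$p_k$. Define
$$u_i=[X(X^2-1)^i]\quad(i\ge0),\qquad
q_i=\sum_{j<i}\binom{-1/2}{j}u_j\quad(i\ge1).$$
These have degrees $2i+1$ and $2i-1$. Each of the lists $u_0,\ldots,u_{s-1}$ and
$q_1,\ldots,q_s$ is a basis for the span of $p_1,\ldots,p_{2s-1}$. By the binomial
series, $q_i=[f_i]$ where $f_i(X)-1$ has a zero of order exactly $i$ at $X=1$.

Given a scalar $v$, expand $Q\in\Gamma$ in the monomials $\prod(q_i-v)^{e_i}$. The
least value of $\sum ie_i$ which occurs is the \emph{order of $Q$ at~$v$}.

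For $\bw\in\F_l^n$ let $Q(\bw)\in\F_l[t]$ be obtained by substituting
$\sum_iw_i\xi_i^k$ for~$p_k$. This makes sense when $l$ divides no denominator
in~$Q$. We have $p_1(\bw)=F_\bw$ and $\deg Q(\bw)\le d\deg Q$. Put $U=t^l-t$. Since
$\xi_j^2-1=U/(t-j)$ for $j\in\F_l$, we find that
\begin{equation}\label{deriv}
(\theta Q)(\bw)=-2U\frac{\mathrm{d}}{\mathrm{d}t}Q(\bw),\qquad
u_i(\bw)=\frac{U^iF_\bw^{(i)}}{d(d-1)\cdots(d-i+1)}\quad(i\le d).
\end{equation}
At $t=j\in\F_l$ the polynomial $\xi_j$ vanishes to order $d$, and the other $\xi$'s
take the values~$\pm1$. Hence for $1\le i\le d$,
\begin{equation}\label{local}
u_i(\bw)\equiv0,\qquad q_i(\bw)\equiv F_\bw(j)\pmod{(t-j)^i}.
\end{equation}
So if $F_\bw(j)=v$, then $Q(\bw)$ vanishes at $j$ to at least the order of $Q$
at~$v$, provided that the expansion of $Q$ has denominators prime to $l$ and
involves only $q_1,\ldots,q_d$.

Let $S_r$ be the Schur function of the partition $(r,r-1,\ldots,1)$, written in
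terms of power sums. Up to normalization these are the polynomials of Adler and
Moser~\cite{AdM}. The Jacobi--Trudi formula gives
$$S_r=\det(h_{2i-j})_{1\le i,j\le r},\qquad
h(X)=\sum h_kX^k=\exp\sum p_kX^k/k.$$
Multiplying $h$ by an even series with constant term 1 amounts to row operations.
So the even power sums may be set to zero, and $S_r$ is a polynomial in
$p_1,p_3,\ldots,p_{2r-1}$ of degree $r(r+1)/2$. For instance
$$S_2=\frac{p_1^3-p_3}{3},\qquad S_3=\frac{p_1^6-5p_1^3p_3+9p_1p_5-5p_3^2}{45}.$$

\begin{lem}\label{stair}
If $v$ is an integer and $v\equiv r+1$ (mod~$2$), then $S_r$ has order at least
$\frac14((r+1)^2-v^2)$ at~$v$.
\end{lem}
\begin{pf}
Let $\pi_1,\pi_2,\ldots$ be power sums in a new set of variables, and let $\phi_v$
be the substitution $p_k\mapsto v+\sum_{j\ge1}\binom kj\pi_j$. The term of lowest
degree in $\phi_v(q_i-v)$ is a nonzero multiple of~$\pi_i$. So the order of $Q$ at
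$v$ is the lowest degree occurring in~$\phi_v(Q)$.

We use Lascoux's binomial formula \cite[Chapter~I, \S3, Example~10]{Mac} in the form
$$\phi_v(s_\lambda)=\sum_{\kappa\subseteq\lambda}c_{\lambda\kappa}\,s_\kappa
\prod_{(i,j)\in\lambda/\kappa}(v+j-i),$$
where the rational numbers $c_{\lambda\kappa}$ are independent of~$v$. For large
integers $v$ this is the Taylor expansion of $s_\lambda(1+x_1,\ldots,1+x_v)$: by the
bialternant formula, $\sum\partial/\partial x_i$ acts on Schur functions by removing
a box $(i,j)$ with coefficient $v+j-i$. Both sides are polynomial in $v$, so the
formula holds for all~$v$.

We may assume that $|v|<r+1$. Then the staircase contains the box $(i,j)$ with
$i=\frac12(r+1+v)$ and $j=\frac12(r+1-v)$, and $v+j-i=0$. Each $\kappa$ which
contributes must contain this box, and so has at least $ij$ boxes.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(b)]
First we show that the larger of $\mu(\ci)$ and $\mu(\ci\cR)$ is at least~$2m$. Let
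$\cj\supset\cj'$ be consecutive terms of $\ci\supset\ci\cR\supset2\ci$ with
$\mu(\cj)=m$, and let $\alpha$ be a shortest nonzero element of~$\cj$. Then
$\alpha\notin\cj'$, since $\mu(\cj')\ge m$. A nonzero $\beta\in\cj'$ is therefore a
multiple of $2\alpha$, or is independent of $\alpha$ over $\R$, in which case
$|\beta|^2/N(\cj)\ge l/4m>4m$. So $\mu(\cj')\ge2m$.

Suppose that $\bv\in\ci L$ has $0<|\bv|^2<2mN(\ci)$. By (\ref{kinds}), it is of the
first kind if $\cj=\ci$, and of the second if $\cj=\ci\cR$. Put $\bw=\alpha^{-1}\bv$
and $\bz=\bz(\bw)$. The $z_j$ lie in $\ca=\alpha^{-1}\cj$, which has the form
(\ref{red}) with $a=m$. Let $e$ be the weight of~$\bw$.

For the first kind $z_j\in2\ca$, so $m\bw\in\Z^n$. Also $|\bw|^2<2$, whence
$e<2m^2$. If $w_j=0$ then $z_j$ is an even integer. In this case let $r=3$.

For the second kind $2m\bw\in\Z^n$ and $|\bw|^2<1$, whence $e<4m^2$. If $w_j=0$ then
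$z_j$ is an integer, which is odd as $\alpha z_j\notin2\ci$. In this case let $r=2$.

We claim that $S_r(\bw)=0$. If not, count its zeros at those $j\in\F_l$ with
$w_j=0$. Only the primes 2, 3 and 5 occur in denominators, so Lemma~\ref{stair} and
(\ref{local}) apply. Since $\sum(\bw W)_j^2=l|\bw|^2$, they give
$$(r+1)^2(l-e)-l|\bw|^2\le(l-1)r(r+1),$$
and so $(r+1)^2e+l|\bw|^2>(r+1)l$. But the left side is less than $32m^2+2l<4l$ in
the first case, and less than $36m^2+l<3l$ in the second. This proves the claim.

At $t=j\in\F_l$ all the $p_k(\bw)$ take the value $v=F_\bw(j)$. There $S_2$ and $S_3$
become $v(v^2-1)/3$ and $v^2(v^2-1)(v^2-4)/45$. Hence $(\bw W)_j\equiv k_j$
(mod~$l$) for an integer $k_j$ with $|k_j|\le2$. As $2m\bw$ is an integer vector,
$$|2m(\bw W)_j-2mk_j|\le|2m\bw|^2+4m<8m^2+4m<l,$$
so $(\bw W)_j=k_j$. But $z_j\in\ca$ gives $(\bw W)_j-bw_j\in\Z$, and $b$ is prime
to~$2m$. Thus $w_j\in\Z$ for $j\in\F_l$, and then $w_\infty\in\Z$ as
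$(\bw W)_0\in\Z$. It follows that $\bw=\pm\be_i$ and that $\bv$ is of the first kind.
This is impossible, because $\bz$ then has an entry $\pm1\notin2\ca$.
\end{pf}

We shall also need the solutions of $S_r=0$ in characteristic zero.

\begin{lem}\label{solve}
Let $\Gamma\to\Omega$ be a homomorphism of differential rings, where $\Omega$ is an
algebraically closed field. If some $S_r$ maps to zero, then in $\Omega$
$$p_k=\sum_{i=1}^Na_i\eta_i^k\qquad\textrm{for all odd $k$,}$$
where the $a_i$ are nonzero integers, the $\eta_i^2$ are distinct and nonzero, and
$\theta\eta_i=\eta_i^3-\eta_i$.
\end{lem}
\begin{pf}
Take $r$ minimal. As the determinant vanishes, there is a nonzero $B\in\Omega[X]$ of
degree less than $r$ such that the odd part of $Bh$ is divisible by $X^{2r+1}$. If
$B(0)=0$ then $X^2\mid B$, and $B/X^2$ shows that $S_{r-1}=0$. So we may take
$B=\prod(1-\eta X)$. As $h(-X)=1/h(X)$, we have $h(X)^2\equiv B(-X)/B(X)$
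(mod~$X^{2r+1}$). Taking logarithms and collecting terms gives the stated formula
for $k\le2r-1$, with $N\le r-1$. Applying $\theta$ gives
$$\sum_ia_i\eta_i^{k-1}(\theta\eta_i-\eta_i^3+\eta_i)=0\qquad(k=1,3,\ldots,2r-3).$$
By Vandermonde's determinant each bracket vanishes. The formula for all $k$ follows
by applying $\theta$ repeatedly.
\end{pf}

\section{Polynomials with small values}

Call a sequence of pairs $(l,\tau)$, with $\tau\in\F_l$, \emph{generic} if each
nonzero polynomial in $\Z[T]$ vanishes at $\tau$ for only finitely many terms. This
implies that $l\to\infty$.

\begin{thm}\label{small}
Suppose that for each term of a generic sequence we are given $\bw\in\F_l^n$ and
integers $x_j$, $y_j$ with
$$F_\bw(j)=x_j+\tau y_j\quad(j\in\F_l),\qquad\sum_j(x_j^2+y_j^2)=O(l).$$
Then along some subsequence $F_\bw$ is a linear combination of a bounded number of
the~$\xi_i$.
\end{thm}

The proof occupies this section. We first show that the $F_\bw$ satisfy a fixed
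differential equation depending on~$\tau$. This lets us pass to characteristic zero
and replace $\tau$ by an integer. The values then become integers, and
Lemma~\ref{stair} applies.

Doubling $\bw$, we may assume that the $x_j$ and $y_j$ are even. For $Q\in\Gamma[T]$
define $Q(\bw)$, when $l$ is large, by putting $T=\tau$. Give $T$ degree zero and put
$\theta T=0$. By a diagonal argument we pass to a subsequence such that
\begin{itemize}
\item for each $Q\in\Gamma[T]$, $Q(\bw)$ is eventually zero or eventually nonzero;
\item for each $(x,y)$, the proportion of $j$ with $(x_j,y_j)=(x,y)$ has a limit
$\rho(x,y)$.
\end{itemize}
The $Q$ which eventually vanish form a prime ideal $\mathfrak P$. It is stable under
$\theta$ by (\ref{deriv}), and $\mathfrak P\cap\Q[T]=0$ by genericity. Put
$$V_R=\{x+Ty:x,y\in2\Z,\ |x|,|y|\le R\},\qquad\rho_R=\sum_{|x|,|y|\le R}\rho(x,y).$$
The hypothesis gives $\sum\rho(x,y)=1$ and $\sum\rho(x,y)(x^2+y^2)<\infty$. Hence
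\begin{equation}\label{tail}
R^2(1-\rho_R)\to0\qquad\textrm{as $R\to\infty$.}
\end{equation}

The next lemma is our version of the interpolation in \cite{BCPZZ,Jer}.

\begin{lem}\label{interp}
The ideal $\mathfrak P$ is nonzero.
\end{lem}
\begin{pf}
Fix $R$ with $\rho_R>9/10$. Let $s$ be a large integer and put
$\varepsilon=(\log s)/s$. Let $\Sigma$ be the set of nonnegative real vectors
$(e_0,\ldots,e_s)$ with
$$e_0\le1/s,\qquad1\le\sum ie_i\le1+1/s,\qquad e_1+\cdots+e_s\le4\varepsilon/3.$$
The first two conditions define a region of volume
$((1+1/s)^s-1)/(s\,s!^2)\ge1/(s\,s!^2)$. On it the $ie_i$ with $i\ge1$ have equal
means, so $e_1+\cdots+e_s$ has mean $(1+o(1))\varepsilon$. By Markov's inequality
$\Sigma$ has volume at least $1/(5s\,s!^2)$.

We seek a combination $Q$, over $\Q(T)$, of the monomials $\prod u_i^{e_i}$ with
exponent vector in $k\Sigma$, having order at least $(1+4\varepsilon/5)k$ at each
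$v\in V_R$. As $k\to\infty$ the numbers of unknowns and of linear conditions, divided
by $k^{s+1}$, tend to $\mathrm{vol}\,\Sigma$ and to
$$|V_R|\frac{(1+4\varepsilon/5)^{s+1}}{(s+1)!^2}=O\left(\frac{1}{s^{6/5}s!^2}\right).$$
So for large $s$, and then large $k$, there is a nonzero solution. Clear its
denominators.

The degree of $Q(\bw)$ is at most $lk(1+3/(2s)+2\varepsilon/3)$. By (\ref{local}),
when $l$ is large it vanishes to order at least $k$ on all of $\F_l$, and to order at
least $(1+4\varepsilon/5)k$ on nine tenths of~$\F_l$. This makes at least
$lk(1+18\varepsilon/25)$ zeros, which exceeds the degree as $s$ is large. Thus
$Q\in\mathfrak P$.
\end{pf}

Let $\Delta_N=\det(u_{i+j})_{0\le i,j<N}$.

\begin{lem}\label{hankel}
Some $\Delta_N$ lies in $\mathfrak P$.
\end{lem}
\begin{pf}
Suppose not. Let $g\ge0$ be least such that $\mathfrak P$ contains a nonzero
$G\in\Q[T,p_1,\ldots,p_{2g+1}]$. Choose $G$ of least degree in $p_{2g+1}$, so that
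$G'=\partial G/\partial p_{2g+1}\notin\mathfrak P$. Let $\delta$ be the ordinary total
degree of $G$ in the $p_k$, put $N=(2g+2)\delta+1$, and let
$$A=(\Gamma[T]/\mathfrak P)[1/G',1/\Delta_N].$$
The relation $\theta G=0$ expresses $G'p_{2g+3}$ in terms of earlier variables. So the
subalgebra generated by $T$, $p_1,\ldots,p_{2g+1}$, $1/G'$ is stable under $\theta$,
and contains every~$p_k$. Thus $A$ is a finitely generated domain of dimension $g+1$
over $\Q$, containing~$\Q[T]$.

Choose an integer $M$ such that $T-M$ is not a unit in $A$, and $G_M=G|_{T=M}$ is a
nonzero polynomial. This excludes only finitely many~$M$. Let $A_0$ be the quotient
of $A$ by a minimal prime over $T-M$. It has dimension~$g$. It inherits $\theta$,
since in a $\Q$-algebra the minimal primes over a differential ideal are differential.
If $g=0$ then $\theta=0$ on $A_0$, so $u_1=u_2=\cdots=0$, although $\Delta_N$ is a
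unit. Hence $g\ge1$.

\smallskip
\emph{Step 1: no $S_r$ vanishes in $A_0$.} Otherwise Lemma~\ref{solve} gives
$p_k=\sum a_i\eta_i^k$ in an algebraic closure of the fraction field of~$A_0$. The
rank of $(u_{i+j})$ is at most the number of terms. So there are at least $N$ terms,
and at least $N-1$ of them have $\sigma_i=1-\eta_i^{-2}\ne0$. For these
$\theta\sigma_i=2\sigma_i$. Hence $\sigma_i=c_i\sigma$, where the $c_i$ are distinct
nonzero constants of $\theta$ and $\sigma$ is transcendental over the constants. Thus
$\eta_i^{-2}=1-c_i\sigma$, and by Kummer theory the signs of these $\eta_i$ can be
changed independently by field automorphisms. The relation $G_M=0$ therefore holds
after all such changes of sign.

Let $\delta'\le\delta$ be the total degree of~$G_M$. Choose $\delta'$ of these
$\eta_i$, multiply the relation by the product of their signs, and sum over those
signs. We find that the polarization of the leading form of $G_M$ vanishes on the
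$\delta'$ vectors $(\eta_i,\eta_i^3,\ldots,\eta_i^{2g+1})$. As a function of
$\delta'$ variables $\eta_i$ this polarization is a nonzero polynomial, of degree at
most $2g+1$ in each. Yet it vanishes on a product of $\delta'$ disjoint sets of size
$2g+2$, which is impossible.

\smallskip
\emph{Step 2: a family of projective varieties.} Let $R$ and $k$ be positive
integers, and put $r=2R^2(1+|M|)^2-1$. Choose
$$s>\max\{g,\ k|V_R|,\ r|V_R|\},$$
and let $\Phi(X)=\prod_{v\in V_R}(X-v)$. Work over the local ring of $\Q[T]$ at $T-M$.
The ideal $\mathfrak P$ defines an integral subscheme of the affine space with
coordinates $p_1,\ldots,p_{2s-1}$. Take its closure in the weighted projective space
$\mathbf P(1,1,3,\ldots,2s-1)$, and let $H$ be the hyperplane at infinity. This is an
ample $\Q$-Cartier divisor, and a polynomial of degree $D$ has polar divisor at
most~$DH$.

Let $\mathfrak a$ be the ideal generated by $u_i^{s!/i}$ $(1\le i<s)$ and
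$\Phi(q_s)^{s!/s}$. Its zero scheme is finite over the base, as $\Phi$ is monic, and
so is closed in the projective scheme and disjoint from~$H$. Blow it up, and write
the exceptional divisor as~$s!E$. We obtain a flat projective family of relative
dimension~$g$. Let $X$ be its generic fibre. Its special fibre has a component $Y$
birational to $\mathrm{Spec}\,A_0$. We have
\begin{equation}\label{degs}
H^g\cdot Y\ge(2g+1)^{-g},\qquad H^g\cdot X\le C_0,
\end{equation}
with $C_0$ independent of $R$, $k$ and~$s$. The first holds because $g$ of
$p_1,\ldots,p_{2g+1}$ are algebraically independent on~$Y$. For the second, fix a
finite set of generators of~$A$. The derivation $\theta$ increases the degree in these
generators by a bounded amount, so $p_j$ has degree $O(j)$ in them. The elements of
$\Gamma$ of degree at most $D$ therefore span a space of dimension $O(D^g)$ in
$A\otimes\Q(T)$, and this bounds $H^g\cdot X$.

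We shall estimate the self-intersection of
$$\Theta=(2+1/k)H-E$$
on both fibres.

\smallskip
\emph{Step 3: the generic fibre.} On the affine part of $X$, before blowing up, the
functions of degree at most $D$ form a space of dimension
$(H^g\cdot X+o(1))D^g/g!$, for large and sufficiently divisible~$D$. The colength of
$\mathfrak a^j$ is $(\epsilon+o(1))(s!j)^g/g!$, where $\epsilon=-(-E)^g\cdot X$, by the
formula for Samuel multiplicity \cite[\S4.3]{Ful}. Let $Q$ have degree at most $D$ and
represent an element of~$\mathfrak a^j$. By (\ref{local}), $Q(\bw)$ has at least
$(\rho_R+o(1))l\,s!j$ zeros, and its degree is less than $lD/2$. So if
$D<2\rho_Rs!j$ then $Q$ vanishes on~$X$. Comparing dimensions gives
$\epsilon\ge(2\rho_R)^gH^g\cdot X$. As $H$ and $E$ are disjoint,
\begin{equation}\label{upper}
\Theta^g\cdot X\le C_0\left((2+1/k)^g-(2\rho_R)^g\right).
\end{equation}

\smallskip
\emph{Step 4: $\Theta$ is nef on the special fibre.} Let $Z$ be an integral curve in
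that fibre. We must show that $\Theta\cdot Z\ge0$. If $Z$ lies in $E$ it is contracted,
so $H\cdot Z=0$ and $E\cdot Z<0$. If $Z$ lies in $H$ then $E\cdot Z=0$. Suppose that it
lies in neither.

If $1\le i<s$ and $u_i$ is not identically zero on $Z$, counting its zeros and poles
gives $iE\cdot Z\le(2i+1)H\cdot Z$. This suffices when $i\ge k$. So we may assume that
$u_k,\ldots,u_{s-1}$ vanish on $Z$, and then $q_s=q_k$ there. If $\Phi(q_k)\ne0$ on
$Z$, then $sE\cdot Z\le(2k-1)|V_R|H\cdot Z$, which again suffices. Otherwise $q_s$ is a
constant $v$ on~$Z$. As $Z$ is not in $E$, there is a greatest $i$, with $1\le i<s$,
such that $u_i\ne0$ on~$Z$. This $u_i$ is a multiple of $q_i-v$ on $Z$, and so
$iE\cdot Z\le(2i-1)H\cdot Z$.

\smallskip
\emph{Step 5: the component $Y$.} Consider a prime divisor on the normalization of $Y$
which occurs in $E$ with coefficient $e>0$. Along it $u_i$ vanishes to order at least
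$ie$ for $1\le i<s$, and some factor $q_s-v$ of $\Phi(q_s)$ vanishes to order at least
$se/|V_R|\ge re$. Hence $q_i-v$ vanishes to order at least $ie$ for $i\le r$. Since now
$T=M$, the number $v$ is an even integer with $v^2\le(r+1)/2$. By Lemma~\ref{stair},
$S_r$ vanishes to order at least $e(r+1)(2r+1)/8$. By Step~1 it is a nonzero function,
and its degree is $r(r+1)/2$. Therefore
$$\left(2-\frac2{2r+1}\right)H-E$$
is $\Q$-linearly equivalent to an effective divisor on the normalization of~$Y$.

Intersection numbers of nef divisors on a subvariety are nonnegative, by Kleiman's
theorem \cite[\S1.4]{Laz}. Also intersection numbers are constant in a flat projective
family. So, discarding the other components of the special fibre,
$$\Theta^g\cdot X\ge\Theta^g\cdot Y\ge\frac{\Theta^{g-1}\cdot H\cdot Y}{r+1}
\ge\frac{H^g\cdot Y}{r+1}.$$
Combine this with (\ref{degs}) and (\ref{upper}), and let $k\to\infty$. We get
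$$(2g+1)^{-g}\le2^{g+1}C_0(1+|M|)^2R^2(1-\rho_R^g).$$
For large $R$ this contradicts (\ref{tail}).
\end{pf}

The first half of the remaining argument is Gundelfinger's theorem on binary forms,
which we prove in the form needed in characteristic~$l$.

\medskip
\begin{pf}[Proof of Theorem~\ref{small}]
Write $F=F_\bw$, which we may assume nonzero, and
$F_i=F^{(i)}/(d(d-1)\cdots(d-i+1))$. By Lemma~\ref{hankel} and (\ref{deriv}) we have
\begin{equation}\label{ode}
\det(F_{i+j})_{0\le i,j\le N}=0
\end{equation}
for some bounded $N$, which we take minimal. Choose $t_0\in\overline\F_l$ at which the
leading $N$-by-$N$ minor is nonzero. Then there are a monic polynomial $B$ of degree
$N$, and a linear form $\lambda$ on $\overline\F_l[X]/\id B$, with
$\lambda(X^i)=F_i(t_0)$ for $i<2N$. The polynomial $\lambda((1+(t-t_0)X)^d)$ has
normalized derivatives $\lambda(X^i(1+(t-t_0)X)^{d-i})$, whose Hankel matrix has rank
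at most~$N$. So it satisfies (\ref{ode}), with the same $2N$ initial values as~$F$.
Now (\ref{ode}) can be solved for $F^{(2N)}$ at $t_0$, so the two polynomials have the
same derivatives of all orders there. Their degrees are less than $l$, so they are
equal.

Splitting $\lambda$ according to the roots of $B$ gives
$$F=\phi_\infty(t)+\sum_i\phi_i(t)(t-r_i)^d.$$
Here the $r_i$ are at most $N$ distinct elements of $\overline\F_l$, $\phi_\infty$ is a
polynomial in $t$, each $\phi_i$ is a nonzero polynomial in $1/(t-r_i)$, and all these
have degree less than~$N$.

Put $\psi_i=\sqrt{(t-r_i^l)/(t-r_i)}$. For $j\in\F_l$ other than $r_i$, the square of
$(j-r_i)^d$ is $\psi_i(j)^2$. Some value $v$ is taken by $F$ on a positive proportion
of~$\F_l$. The product of
$$\phi_\infty-v+\sum_i\pm\phi_i\psi_i$$
over all choices of sign is a rational function of bounded degree, vanishing at all
these points other than the~$r_i$. So for large $l$ one factor is identically zero. At
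a place above $r_i$ all its terms except $\phi_i\psi_i$ are regular, so this term is
regular too. Thus $\phi_i$ is constant and $r_i^l=r_i$. At a place above $\infty$ we
see likewise that $\phi_\infty$ is constant. Hence $F$ is a combination of at most
$N+1$ of the~$\xi_i$.
\end{pf}

\section{Generic ideal classes}

\begin{pf}[Proof of Theorem~\ref{main}(c)]
Call a class \emph{exceptional} if $\min L[\ci]<2m(\ci)$. We show that one nonzero
$\Pi\in\Z[T]$ vanishes at the slopes of all exceptional classes, for all~$l$. This
suffices: slopes are distinct, so there are then at most $\deg\Pi$ exceptional classes
for each $l$, apart from the finitely many $l$ dividing~$\Pi$.

If there is no such $\Pi$, enumerate the nonzero polynomials and consider their
partial products. We obtain a sequence of exceptional classes whose pairs $(l,\tau)$
form a generic sequence. For each use the notation (\ref{red}), and put
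$\ca=\alpha^{-1}\ci$. There is a nonzero $\bw\in\ca L$ such that the even integer
$\nu=a|\bw|^2$ is less than $2m(\ci)$. In particular $|\bw|^2<2$.

By Lemma~\ref{eigen}(a) the entries $z_j=x_j+y_j\omega$ of $\bz(\bw)$ lie in $\ca$ and
are congruent modulo~$2\ca$. Since $|\omega|\ge1$ and $|\mathrm{Re}\,\omega|\le1/2$,
$$\sum(x_j^2+y_j^2)\le2\sum|z_j|^2<8l.$$
Reducing the real part modulo $l$ maps $\ca$ onto $\F_l$, and sends $z_j$ to
$F_\bw(j)=x_j+\tau y_j$. The kernel is $\sqrt{-l}\,\ca$, whose nonzero elements have
modulus at least~$\sqrt l$. By Theorem~\ref{small} we may assume that
$F_\bw=\sum_{i\in J}B_i\xi_i$ with $|J|$ bounded.

By Weil's bound for character sums, each pattern of signs
$(W_{ij})_{i\in J\cap\F_l}$ occurs for a positive proportion of $j\in\F_l$. So it
occurs for some $j$ with $z_j=O(1)$. If $i\in J\cap\F_l$, take two such indices $j$,
$j'$ whose patterns differ just at $i$, and put $\beta_i=(z_j-z_{j'})/2$. If
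$\infty\in J$, take two with opposite patterns, and put $\beta_\infty=(z_j+z_{j'})/2$.
Then $\beta_i\in\ca$ is bounded and reduces to~$B_i$.

Let $\bw'=\sum\beta_i\be_i$. For $j\in\F_l\setminus J$ the $j$-th entry of
$\bz(\bw-\bw')$ is $z_j-\sum\beta_iW_{ij}$, which lies in $\sqrt{-l}\,\ca$. So it
vanishes unless $|z_j|\ge\sqrt l-O(1)$, and this happens for boundedly many~$j$. By
Lemma~\ref{eigen}(b), $\bw=\bw'$ for large~$l$. Therefore
$$|\bw|^2=\sum_i|\beta_i|^2+\frac1{\sqrt l}\sum_{i\ne j}W_{ij}\,\mathrm{Im}(\beta_i\beta_j^*).$$

Each nonzero $\beta_i$ has modulus at least~1. If three or more are nonzero then
$|\bw|^2\ge3-o(1)$. If two are nonzero then $|\bw|^2\ge2(1-1/\sqrt l)$, so
$\nu>2a-2$, and $\nu\ge2a$ because $\nu$ is even. If only $\beta_i$ is nonzero then
$\alpha\beta_i\in\ci\cR$ by Lemma~\ref{eigen}(a), so $\nu\ge2\mu(\ci\cR)$. Each case
contradicts the choice of~$\bw$.
\end{pf}

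This proof gives no numerical value for~$C$. Nor can genericity simply be omitted
from Theorem~\ref{small}: when $l\equiv1$ (mod~3) and $\tau$ is a primitive cube root
of unity, the polynomial $t^{(l-1)/3}$ has small values. Removing the last exceptional
classes thus needs a further argument.

\section{Examples}

Here $L=L_+$, so that $\cR=\cp$.

\subsection{$l=23$, $47$ and $79$}

For $l=23$ we have $\mu(\cp)=\mu(\cp^2)=2$. Theorem~\ref{main}(a) gives
$2<\min L_+[\cp]\le4$, and identifies the Leech lattice without using the minimum
weight of the Golay code.

For $l=47$ and $l=79$ the class number is~5, and $m(\cp^2)$ is 3 and 4 respectively.
The values $2m=6$ and $2m=8$ agree with the minima of $P_{48q}$ \cite[\S5.2]{Ch} and of
the lattice in~\cite{SW}. These two cases lie outside the range of
Theorem~\ref{main}(b).

\subsection{Lifted quadratic residue codes}

An ideal of norm $N$ which is divisible by no integer greater than 1 has $\mu=N$
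whenever $4N^2\le l$. Suppose that $l>18\cdot4^r$. Then
$m(\cp^r)=m(\cq^{r+1})=2^r$, and Theorem~\ref{main}(b) gives
$$\min L_+[\cp^r]=\min L_+[\cq^{r+1}]=2^{r+1}.$$
By \cite[\S4]{Ch} the second lattice comes from the extended quadratic residue code
over $\Z/2^{r+1}\Z$ by construction~A. Taking $r$ maximal gives, for every prime
$l\equiv7$ (mod~8) with $l\ge23$, an explicit even unimodular lattice of rank $l+1$
whose minimum is known exactly and is at least $\sqrt{l/18}$.

\end{document}
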